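\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\edges}{\operatorname{edges}}

\title{A Short Proof of the Nearly Logarithmic Lower Bound\\
for Distributed MIS in the LOCAL Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the recent theorem of Khoury and Schild that a
randomized LOCAL algorithm needs $\Omega(\frac{\log n}{\log\log n})$ rounds to
find a maximal independent set (MIS) with any fixed positive probability.

We keep their construction, in which the vertices of a high-girth skeleton
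become cliques and its edges become random bipartite graphs, but we do not
eliminate rounds. Instead, we color each clique by the first radius at which its
eventual output becomes somewhat predictable. A $T$-round algorithm gives
$T+O(1)$ colors, and an entropy argument shows that each color class spans few
skeleton edges. A random skeleton has no such coloring unless
$T=\Omega(\frac{\log n}{\log\log n})$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the LOCAL model~\cite{Linial}, the vertices of an $n$-vertex graph are
processors with distinct identifiers and random tapes. They exchange messages of
unbounded size with their neighbors in synchronous rounds. After $T$ rounds, the
output of a vertex is a function of the initial data within distance $T$ of it.

A maximal independent set (MIS) is an independent set to which no vertex can be
added. The algorithms of Luby~\cite{Luby} and of Alon, Babai, and
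Itai~\cite{ABI} compute one in $O(\log n)$ rounds with high probability. For two
decades, the best randomized lower bound was the
$\Omega(\sqrt{\log n/\log\log n})$ of Kuhn, Moscibroda, and
Wattenhofer~\cite{KMW}. Khoury and Schild raised it to
$\Omega(\sqrt{\log n})$~\cite{KS25} and then to
$\Omega(\log n/\log\log n)$~\cite{KS26}. We give a much shorter, self-contained
proof of the last result. Throughout, $\log$ has base $2$.

\begin{thm}[Randomized LOCAL lower bound; Khoury and Schild]
\label{thm:local}
Let $\sigma\in(0,1]$, and let $n$ be sufficiently large in terms of $\sigma$.
If a $T$-round randomized LOCAL algorithm outputs an MIS with probability at
least $\sigma$ on every $n$-vertex graph, then
\[
 T\ge\frac{\sigma}{20000}\cdot\frac{\log n}{\log\log n}.
\]
\end{thm}

As in~\cite{KS26}, the identifiers may be $1,\ldots,n$, and the vertices may
know $n$ and their neighbors' identifiers. The proof also permits shared
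randomness and exact knowledge of the maximum degree.

\paragraph{The clique blow-up.}
The following random graph is from~\cite{KS26}. Fix a graph $\Gamma=(V,E)$,
the \emph{skeleton}, and an integer $k$. Each $v\in V$ becomes a clique
$C_v=\{v\}\times[k]$. Each $uv\in E$ receives an independent, uniformly random
matrix $G_{uv}=G_{vu}^{\mathsf T}\in\{0,1\}^{k\times k}$, and $(u,a)$ is joined
to $(v,b)$ when $G_{uv}(a,b)=1$. The elements of $[k]$ are called
\emph{coordinates}.

\paragraph{The occupancy theorem.}
Let $E_t(v)$ be the set of skeleton edges having an endpoint at distance less
than $t$ from $v$. The \emph{view} $N_t(v)$ is the tuple of matrices on
$E_t(v)$; thus $N_0(v)$ is empty. A \emph{radius-$r$ rule} is a family
$Z=(Z_v)_{v\in V}$ in which $Z_v\in\{0\}\cup[k]$ is a function of $N_r(v)$.
Different vertices may use different functions. We say that $v$ is
\emph{occupied} if $Z_v\ne0$, and we think of $(v,Z_v)$ as selected. The rule is
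\emph{conflict-free} if, for every value of the matrices, $G_{uv}(Z_u,Z_v)=0$
on each edge $uv$ with both endpoints occupied. Its \emph{occupancy} $p(Z)$ is
the expected fraction of occupied vertices.

\begin{thm}[Occupancy bound]
\label{thm:occ}
For every sufficiently large integer $D$, there is a skeleton with $2^D$
vertices and maximum degree at most $D$ on which the following holds. For all
positive integers $k\le e^{D^2}$ and $r$, every conflict-free radius-$r$ rule
$Z$ satisfies
\[
 p(Z)\le\frac{3300\,r\log D}{D}.
\]
\end{thm}

The corresponding statement in~\cite[Theorem~1.2]{KS26} concerns symmetric
rules on an infinite tree. It follows from Theorem~\ref{thm:occ}, with the same
constant as in~\cite{KS26}; see Appendix~\ref{app:tree}.

\subsection{Related Work}

The closest work is~\cite{KS26}, and we owe it a great deal. From it we take the
blow-up, the notion of occupancy, the domination and conflict-removal steps of
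Section~\ref{sec:reduction}, and the shared views of Section~\ref{sec:prelim}.
We also take the plan of playing short lists of likely coordinates against an
entropy inequality. Our Lemma~\ref{lem:info} is a variant of their Lemma~7.2,
and our Lemma~\ref{lem:bias} does the job of their Lemmas~5.1 and~8.1. Our
coloring was suggested by their Lemma~10.2, which sorts outputs by the first
truncation step that deletes them.

The simplification comes from three changes.
\begin{enumerate}
\item We read the colors off the given rule and count the edges in a color
class directly by mutual information. The proof in~\cite{KS26} builds a sequence
of truncated and resampled rules, tracks the conflicts that they create, and
compares them with the original rule (Proposition~8.6 and Sections~9 and~10
there). We need no such sequence, and no rule with conflicts ever appears.
\item One second-moment estimate, Lemma~\ref{lem:heavy}, replaces their
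procedure for merging the lists of different branches (Lemmas~5.2, 5.3,
and~8.3--8.5 there).
\item We use a fixed finite skeleton whose large vertex sets span many edges.
Rules then need no symmetry, and identifiers can be fixed in advance. This
removes their extraction of identifiers from the matrices and their second use
of the entropy inequality (Lemma~7.3 there).
\end{enumerate}

The remaining ingredients are classical. Lemma~\ref{lem:info} belongs to the
family of edge--vertex entropy inequalities for factors of IID~\cite{BGH};
Cs\'oka, Harangi, and Vir\'ag~\cite{CHV} proved such inequalities on finite
graphs by telescoping. The reduction to flat distributions in
Lemma~\ref{lem:bias} is that of Chor and Goldreich~\cite{CG}, and
Lemma~\ref{lem:light} uses the Donsker--Varadhan variational inequality. The
skeleton comes from the deletion method of Erd\H{o}s~\cite{Erdos}.
Linial~\cite{Linial} already obtained LOCAL lower bounds from graphs of high
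girth and high chromatic number. Fixing the underlying graph and its identifiers
is the idea behind lower bounds in the supported LOCAL model~\cite{SO,BBBO}.

\subsection{Open Problems}

Two questions raised in~\cite{KS26} are left open by our proof as well.

\paragraph{Problem 1:} \emph{Can the factor $\log\log n$ be removed?}
It enters our argument both through the girth of the skeleton and through the
factor $\log D$ in Theorem~\ref{thm:occ}.

\paragraph{Problem 2:} \emph{Does the bound hold for quantum algorithms?}
We rely on the independence of neighboring outputs given their shared view,
which entanglement can destroy.

\section{Technical Overview}

\subsection{The Hard Instance}

We take $D=\Theta(\log n)$ and $k=4^D$. With cliques this large, every MIS
meets every clique with high probability. The skeleton has girth
$\Omega(D/\log D)$, and every vertex set of density at least $800\log D/D$
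induces average degree at least $64\log D$. It therefore suffices to split the
occupied vertices into $r+1$ classes that induce average degree well below this
value. Each class then has density $O(\log D/D)$.

\subsection{The Occupancy Argument}

Reveal the views $N_0(v),N_1(v),\ldots,N_r(v)$ in order, and watch the
conditional probability of the coordinate that $v$ eventually selects. It ends
at $1$. The \emph{decision time} of $v$ is the first radius at which it is at
least $D^{-15}$. Consider the vertices with decision time $t\ge1$. Their outputs
have entropy $O(\log D)$ given the radius-$t$ view, but are spread out given the
radius-$(t-1)$ view. We count the edges between them in three steps, using the
view that the two ends of an edge share at radius $t$.

\paragraph{1. Low entropy limits information (Lemma~\ref{lem:info}):}
Take the mutual information between adjacent outputs, given their shared view,
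and sum it over all edges. The total is at most the sum of the entropies at
radius $t$, which is $O(\log D)$ per member of the class.

\paragraph{2. A light edge costs one bit (Lemma~\ref{lem:light}):}
Call an edge of the class light if both selected coordinates are unlikely given
the shared view. Independent choices of unlikely coordinates would conflict half
of the time. The actual choices never conflict, so a light edge costs one bit of
mutual information.

\paragraph{3. Few edges are not light (Lemma~\ref{lem:heavy}):}
The shared views around a vertex are independent given its radius-$(t-1)$ view.
A birthday estimate shows that two of them rarely make the same coordinate
likely. So each member of the class is responsible for about one non-light edge
at most.

\subsection{Outline}

Section~\ref{sec:reduction} derives Theorem~\ref{thm:local} from
Theorem~\ref{thm:occ}. Section~\ref{sec:prelim} fixes notation.
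Section~\ref{sec:warmup} contains the count needed for decision time $0$, and
Section~\ref{sec:count} carries out the three steps above.
Section~\ref{sec:final} defines the coloring, constructs the skeleton, and
proves Theorem~\ref{thm:occ}.

\section{From the Occupancy Bound to Randomized LOCAL}
\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $D$ be the largest integer with $2\cdot8^D\le n$, and let $k=4^D$. Blow up
the skeleton of Theorem~\ref{thm:occ}; this uses $8^D$ vertices. Add a disjoint
star with $(D+1)k$ leaves, so that the maximum degree is always $(D+1)k$, and add
isolated vertices to reach $n$. Fix any assignment of the identifiers
$1,\ldots,n$, and order the ports at each vertex by its neighbors' identifiers.

Fix all random tapes $\omega$, private and shared, and run the algorithm. Put
$Z^\omega_v=a$ if it selects $(v,a)$ and no neighbor of $(v,a)$. There is at most
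one such $a$; if there is none, put $Z^\omega_v=0$. The outputs in $C_v$ depend
only on the adjacency lists in cliques at skeleton distance at most $T$ from $v$,
and $N_{T+1}(v)$ determines these lists. Hence $Z^\omega$ is a conflict-free
rule of radius $T+2$.

An MIS that misses $C_v$ dominates $C_v$ using at most one vertex from each
neighboring clique. There are at most $(k+1)^D$ such choices of vertices. For a
fixed choice, the vertices of $C_v$ are undominated independently, each with
probability at least $2^{-D}$. So the probability that some MIS misses some
clique is at most
\[
 2^D(k+1)^D(1-2^{-D})^k\le\exp\bigl(O(D^2)-2^D\bigr)\le\sigma/2
\]
for large $n$. With probability at least $\sigma/2$ over the matrices and the
tapes, the algorithm therefore outputs an MIS that meets every clique. In that
case $Z^\omega$ occupies all of $V$. By Theorem~\ref{thm:occ},
\[
 \frac\sigma2\le\E_\omega\,p(Z^\omega)\le\frac{3300(T+2)\log D}{D}.
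\]
Since $D=\frac13\log n-O(1)$ and $\log D\le\log\log n$, this gives
$T\ge\sigma\log n/(19800\log\log n)-O(1)$, and the theorem follows.
\end{proof}

\section{Preliminaries}
\label{sec:prelim}

From here through Section~\ref{sec:coloring}, we assume that $D\ge6$,
$k\le e^{D^2}$, $r\ge1$, and that the skeleton has maximum degree at most $D$ and
girth greater than $2r+1$. All probabilities are over the matrices. We write
$\edges(U)$ for the number of skeleton edges with both endpoints in $U$, and set
\[
 \ell=D^6,\qquad m=D^{15}.
\]

\subsection{Shared Views}

For an edge $uv$ and $t\ge1$, the \emph{shared view} $F_t(uv)$ is the tuple of
matrices on $E_t(u)\cap E_t(v)$.

\begin{lem}[Independence of views]
\label{lem:views}
Let $1\le t\le r$.
\begin{enumerate}
\item[(a)] $F_t(uv)$ determines $G_{uv}$, $N_{t-1}(u)$, and $N_{t-1}(v)$. It is
determined by each of $N_t(u)$ and $N_t(v)$.
\item[(b)] Given $F_t(uv)$, the views $N_t(u)$ and $N_t(v)$ are independent.
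\item[(c)] Given $N_{t-1}(v)$, the views $F_t(uv)$ for $u\sim v$ are mutually
independent.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $\{uv\}\cup E_{t-1}(v)\subseteq E_t(u)\cap E_t(v)$, and
likewise with $u$ and $v$ exchanged. Part (b) holds because matrices on different
edges are independent. For (c), the girth assumption makes $E_t(u)\cup E_t(v)$ a
tree for each $u\sim v$. An edge of $E_t(v)\setminus E_{t-1}(v)$ is thus the last
edge of a unique path of length $t$ from $v$, and it lies in $E_t(u)$ only if
that path starts with $vu$. So the sets $(E_t(u)\cap E_t(v))\setminus E_{t-1}(v)$
for $u\sim v$ are pairwise disjoint.
\end{proof}

\subsection{Entropy}

We write $H$, $I$, and $\KL$ for entropy, mutual information, and relative
entropy, all in bits, and use their basic properties freely. If
$X=(X_1,\ldots,X_d)$ has independent components given $W$, then for any $Y$,
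\begin{equation}
\label{eq:superadd}
 \sum_i I(Y;X_i\mid W)\le I(Y;X\mid W).
\end{equation}
Indeed, $H(X\mid W)=\sum_iH(X_i\mid W)$, while
$H(X\mid Y,W)\le\sum_iH(X_i\mid Y,W)$.

\section{Warmup: Counting Edges at Radius Zero}
\label{sec:warmup}

We first show that each edge between occupied vertices costs one bit of
unconditional entropy.

\begin{lem}[Entropy bounds edges]
\label{lem:zero}
If $Y$ is a conflict-free rule with occupied set $U$, then
\[
 \E[\edges(U)]\le\sum_vH(Y_v).
\]
\end{lem}

\begin{proof}
Fix a possible value $y$ of $Y$, with occupied set $U_y$. The event $Y=y$ forces
$\edges(U_y)$ specified matrix entries to be $0$. Hence
$\edges(U_y)\le\log(1/\Prob[Y=y])$. Averaging over $y$ gives
$\E[\edges(U)]\le H(Y)\le\sum_vH(Y_v)$.
\end{proof}

\section{Counting Edges at Positive Radius}
\label{sec:count}

In this section, $Y$ is a conflict-free radius-$r$ rule. The three steps below
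let us replace $H(Y_v)$ in Lemma~\ref{lem:zero} by $H(Y_v\mid N_t(v))$, up to
small errors, when the outputs are spread out at radius $t-1$.

\subsection{Vertex Entropy Bounds Edge Information}

\begin{lem}[Total information across edges]
\label{lem:info}
For $1\le t\le r$,
\[
 \sum_{uv\in E}I\bigl(Y_u;Y_v\mid F_t(uv)\bigr)
 \le\sum_{v\in V}H\bigl(Y_v\mid N_t(v)\bigr).
\]
\end{lem}

\begin{proof}
We use downward induction on $t$. For $t=r$, the left side is zero by
Lemma~\ref{lem:views}(b). Let $t<r$, fix an edge $uv$, and write $A=N_t(u)$,
$B=N_t(v)$, $F=F_t(uv)$, and $F'=F_{t+1}(uv)$. By Lemma~\ref{lem:views}, each of
$A$ and $B$ determines $F$, both are determined by $F'$, and $I(A;B\mid F)=0$.
Therefore
\begin{align*}
 I(Y_u;Y_v\mid F)
 &\le I(Y_u,A\,;\,Y_v,B\mid F)\\
 &=I(A;B\mid F)+H(Y_u\mid A)+H(Y_v\mid B)-H(Y_u,Y_v\mid A,B)\\
 &\le H(Y_u\mid A)+H(Y_v\mid B)-H(Y_u,Y_v\mid F')\\
 &=I(Y_u;F'\mid A)+I(Y_v;F'\mid B)+I(Y_u;Y_v\mid F').
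\end{align*}
Sum this over all edges. By induction, the last terms add up to at most
$\sum_vH(Y_v\mid N_{t+1}(v))$. Group the other terms by vertex. By
Lemma~\ref{lem:views}(c) and~\eqref{eq:superadd}, those belonging to $v$ add up to
\[
 \sum_{u\sim v}I\bigl(Y_v;F_{t+1}(uv)\mid N_t(v)\bigr)
 \le I\bigl(Y_v;N_{t+1}(v)\mid N_t(v)\bigr)
 =H(Y_v\mid N_t(v))-H(Y_v\mid N_{t+1}(v)).
\]
Adding the two bounds completes the induction.
\end{proof}

\subsection{Edge Information Bounds Light Edges}

Let $K=\{x\in[0,1/\ell]^k:\sum_ax_a\le1\}$. The \emph{bias} of a matrix
$G\in\{0,1\}^{k\times k}$ is
\[
 \beta(G)=\max_{x,y\in K}\ \sum_{a,b\in[k]}x_ay_b\,\bigl(1-2G(a,b)\bigr)\ge0.
\]

\begin{lem}[Random matrices have small bias]
\label{lem:bias}
If $G$ is uniformly random, then $\E[\beta(G)]\le3/D^2$.
\end{lem}

\begin{proof}
The maximum is attained at extreme points of $K$. These are the vectors
$\ind_S/\ell$ with $|S|\le\ell$, and there are at most $(k+1)^\ell$ of them. So
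$\beta(G)$ is the largest of at most $(k+1)^{2\ell}$ random variables, each equal
to $\ell^{-2}$ times a sum of at most $\ell^2$ independent fair signs. For
$\lambda>0$, Jensen's inequality and $\cosh s\le e^{s^2/2}$ give
\[
 e^{\lambda\E[\beta(G)]}\le\E\bigl[e^{\lambda\beta(G)}\bigr]
 \le(k+1)^{2\ell}\,e^{\lambda^2/(2\ell^2)}.
\]
Take logarithms, use $\ln(k+1)\le2D^2$, and put $\lambda=2D^{10}$.
\end{proof}

For the rest of the section, fix $1\le t\le r$. For $u\sim v$, define the
\emph{heavy list}
\[
 S_{vu}=\bigl\{a\in[k]:\Prob[Y_v=a\mid F_t(uv)]>1/\ell\bigr\},
\]
which is a function of $F_t(uv)$. The edge $uv$ is \emph{light} if
$Y_u\in[k]\setminus S_{uv}$ and $Y_v\in[k]\setminus S_{vu}$.

\begin{lem}[A light edge costs one bit]
\label{lem:light}
For every edge $uv$,
\[
 \Prob[uv\text{ is light}]\le I\bigl(Y_u;Y_v\mid F_t(uv)\bigr)+5/D^2.
\]
\end{lem}

\begin{proof}
Condition on a value of $F_t(uv)$. This fixes $G=G_{uv}$ and both heavy lists.
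Let $P$ be the conditional distribution of $(Y_u,Y_v)$, and let $Q$ be the
product of its marginals. Define
\[
 w(a,b)=\begin{cases}
 2-2G(a,b),&a\in[k]\setminus S_{uv}\text{ and }b\in[k]\setminus S_{vu},\\
 1,&\text{otherwise}.
 \end{cases}
\]
Since $Y$ is conflict-free, $\log w(Y_u,Y_v)$ is the indicator that $uv$ is
light. The two marginals, restricted to $[k]\setminus S_{uv}$ and
$[k]\setminus S_{vu}$, are vectors in $K$. Hence $\E_Q[w]\le1+\beta(G)$. By
Jensen's inequality,
\[
 P(uv\text{ is light})-\KL(P\Vert Q)
 =\E_P\Bigl[\log\frac{wQ}{P}\Bigr]
 \le\log\E_Q[w]\le\tfrac32\beta(G).
\]
Now average over $F_t(uv)$. The average of $\KL(P\Vert Q)$ is
$I(Y_u;Y_v\mid F_t(uv))$, and Lemma~\ref{lem:bias} bounds the right side.
\end{proof}

\subsection{Spread Outputs Lie in Few Heavy Lists}

\begin{lem}[Birthday bound]
\label{lem:heavy}
Suppose that $\Prob[Y_v=a\mid N_{t-1}(v)]\le1/m$ always holds for all $a\in[k]$.
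Let $J_v$ be the number of neighbors $u$ of $v$ with $Y_v\in S_{vu}$. Then
\[
 \E[J_v]\le\Prob[Y_v\ne0]+\frac1{2D}.
\]
\end{lem}

\begin{proof}
Condition on a value of $N_{t-1}(v)$ throughout, and let $\mu(a)$ be the
probability that $Y_v=a$. The random variable $\Prob[Y_v=a\mid F_t(uv)]$ has mean
$\mu(a)$ by Lemma~\ref{lem:views}(a). Markov's inequality gives
$\Prob[a\in S_{vu}]\le\ell\mu(a)$. By Lemma~\ref{lem:views}(c), the lists for
distinct neighbors $u,u'$ are independent, so
\[
 \E\,|S_{vu}\cap S_{vu'}|\le\sum_{a\in[k]}\ell^2\mu(a)^2\le\ell^2/m=D^{-3}.
\]
We have $J_v=0$ when $Y_v=0$, and $j\le1+\binom j2$ for every integer $j\ge0$.
Thus
\[
 J_v\le\ind_{\{Y_v\ne0\}}+\binom{J_v}2
 \le\ind_{\{Y_v\ne0\}}+\sum_{\{u,u'\}}|S_{vu}\cap S_{vu'}|.
\]
The last sum has at most $D^2/2$ terms. Take expectations, and then average over
$N_{t-1}(v)$.
\end{proof}

\section{Proof of the Final Bound}
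\label{sec:final}

\subsection{Coloring by Decision Time}
\label{sec:coloring}

\begin{prop}[Sparse color classes]
\label{prop:classes}
The occupied vertices of a conflict-free radius-$r$ rule $Z$ can be partitioned
into sets $U_0,\ldots,U_r$, depending on the matrices, such that for every $t$,
\[
 \E[\edges(U_t)]\le16\log D\cdot\E|U_t|+\frac{3|V|}D.
\]
\end{prop}

\begin{proof}
For $0\le t\le r$, let
\[
 L_t(v)=\bigl\{a\in[k]:\Prob[Z_v=a\mid N_t(v)]\ge1/m\bigr\}.
\]
Since $N_r(v)$ determines $Z_v$, every occupied $v$ has $Z_v\in L_r(v)$. Put $v$
in $U_t$ for the least $t$ with $Z_v\in L_t(v)$.

Fix $t$. Let $Y_v=Z_v$ for $v\in U_t$, and let $Y_v=0$ otherwise. Then $Y$ is a
conflict-free radius-$r$ rule with occupied set $U_t$. It keeps the output $Z_v$
exactly when that output lies in $L_t(v)\setminus\bigcup_{s<t}L_s(v)$, and
$N_t(v)$ determines this set. Given $N_t(v)$, each possible nonzero value of
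$Y_v$ therefore has probability at least $1/m$. If these values have total
probability $f$, they contribute at most $f\log m$ to the entropy. The value $0$
contributes $(1-f)\log\frac1{1-f}\le f\log e$. Averaging and summing over $v$,
\begin{equation}
\label{eq:lowentropy}
 \sum_vH(Y_v\mid N_t(v))\le\log(em)\cdot\E|U_t|.
\end{equation}
Note that $\log(em)+1\le16\log D$. For $t=0$, the claim now follows from
Lemma~\ref{lem:zero}.

Let $t\ge1$. If $a\in L_{t-1}(v)$, then $Y_v\ne a$. For any other $a\in[k]$, we
have $\Prob[Y_v=a\mid N_{t-1}(v)]\le\Prob[Z_v=a\mid N_{t-1}(v)]<1/m$. So
Lemma~\ref{lem:heavy} applies at every vertex. An edge $uv$ inside $U_t$ is light
or is counted by $J_u$ or $J_v$. Lemmas~\ref{lem:light} and~\ref{lem:heavy},
followed by Lemma~\ref{lem:info}, \eqref{eq:lowentropy}, and $|E|\le D|V|/2$, give
\begin{align*}
 \E[\edges(U_t)]
 &\le\sum_{uv\in E}I\bigl(Y_u;Y_v\mid F_t(uv)\bigr)+\frac{5|E|}{D^2}
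      +\E|U_t|+\frac{|V|}{2D}\\
 &\le\bigl(\log(em)+1\bigr)\,\E|U_t|+\frac{3|V|}D.\qedhere
\end{align*}
\end{proof}

\subsection{The Skeleton}

\begin{lem}[High girth without large sparse sets]
\label{lem:skeleton}
Let $D$ be sufficiently large, and put $\alpha=800\log D/D$. There is a graph on
$|V|=2^D$ vertices, with maximum degree at most $D$ and girth greater than
$g=D/(2\log D)$, in which every $U\subseteq V$ satisfies
\[
 \edges(U)\ge32\log D\cdot\bigl(|U|-\alpha|V|\bigr).
\]
\end{lem}

\begin{proof}
Include each possible edge independently with probability $q=D/(6|V|)$. Each of
the following holds with probability tending to $1$ as $D\to\infty$.
\begin{enumerate}
\item All degrees are at most $D$. The failure probability is at most
$|V|\binom{|V|}Dq^D\le2^D(e/6)^D=(e/3)^D$.
\item There are at most $|V|/D$ cycles of length at most $g$. Their expected
number is at most $\sum_{3\le j\le g}(D/6)^j\le D^g=\sqrt{|V|}$, so Markov's
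inequality applies.
\item Every set of size $s\ge\alpha|V|$ spans at least $33s\log D$ edges. For one
such set, the number of edges is binomial with mean
$\mu=q\binom s2\ge\frac{800}{12}(s-1)\log D\ge66s\log D$. By the Chernoff bound,
it is below $\mu/2$ with probability at most $e^{-\mu/8}\le D^{-8s}$. There are
at most $(e/\alpha)^s\le D^s$ sets of size $s$, and $\sum_{s\ge1}D^{-7s}\to0$.
\end{enumerate}
Take a graph with all three properties, and delete one edge from each cycle of
length at most $g$. A set of size $s\ge\alpha|V|$ loses at most
$|V|/D\le s\log D$ edges, so it keeps at least $32s\log D$. For smaller sets, the
claimed bound is negative.
\end{proof}

\subsection{Combining the Two Edge Counts}

\begin{proof}[Proof of Theorem~\ref{thm:occ}]
Use the skeleton of Lemma~\ref{lem:skeleton}. We may assume that
$r<D/(3300\log D)$, since $p(Z)\le1$. Then the girth exceeds $2r+1$, and
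Proposition~\ref{prop:classes} applies. For each of its classes,
\[
 32\log D\cdot\bigl(\E|U_t|-\alpha|V|\bigr)
 \le\E[\edges(U_t)]
 \le16\log D\cdot\E|U_t|+\frac{3|V|}D.
\]
Hence $\E|U_t|/|V|\le2\alpha+1/D\le1601\log D/D$. Summing over the $r+1\le2r$
classes gives $p(Z)\le3300\,r\log D/D$.
\end{proof}

\section*{AI Usage}

An AI model produced the argument and the text of this paper. The proofs have not
been checked in a proof assistant.

\appendix
\section{Symmetric Rules on the Infinite Tree}
\label{app:tree}

This appendix is not needed for Theorem~\ref{thm:local}. In~\cite{KS26}, the
skeleton is the infinite $D$-regular tree. A \emph{symmetric} radius-$r$ rule
there assigns to each view $N_r(v)$ a distribution on $\{0\}\cup[k]$. The
assignment is the same at all vertices and is invariant under rooted isomorphisms
of views. Given the matrices, the vertices draw their outputs independently.

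\begin{prop}[Occupancy on the tree; Theorem~1.2 of~\cite{KS26}]
Let $D$ be sufficiently large, $k\le e^{D^2}$, and $r\ge1$. If a symmetric
radius-$r$ rule has a conflict with probability zero, then it occupies a given
vertex with probability $p\le5000\,r\ln D/D$.
\end{prop}

\begin{proof}
We may assume that $r<D/(5000\ln D)$. Then the skeleton $\Gamma$ of
Lemma~\ref{lem:skeleton}, for which Theorem~\ref{thm:occ} was proved, has girth
greater than $2r+1$. Attach disjoint infinite trees to its vertices to make it
$D$-regular, and put independent random matrices on the new edges. The radius-$r$
views of two adjacent vertices now look exactly as they do in the tree. So we can
run the symmetric rule at the vertices of $\Gamma$. Each is occupied with
probability $p$, and almost surely there is no conflict.

Implement the draw at $v$ with an independent uniform variable $\xi_v\in[0,1]$.
Let $\omega$ consist of these variables and the new matrices. The matrices on
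$\Gamma$ take finitely many values, so almost every $\omega$ yields a
conflict-free radius-$r$ rule $Z^\omega$ on $\Gamma$. By Theorem~\ref{thm:occ},
\[
 p=\E_\omega\,p(Z^\omega)\le\frac{3300\,r\log D}D\le\frac{5000\,r\ln D}D.\qedhere
\]
\end{proof}

\end{document}
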